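\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathbb{CP}}
\newcommand{\PR}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Winding numbers and chamber weights of real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

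\begin{abstract}
Guerville-Ball\'e and Viu-Sos proved that a weighted count of points in a chamber of $\PR^2$, the \emph{chamber weight}, is a topological invariant of the dual line arrangement in $\PC^2$. They deduced the existence of Zariski pairs of arrangements defined over $\QQ$. We give a short self-contained proof of their theorem, for every modulus and for arbitrary homeomorphisms. It identifies the chamber weight with the winding number of a rational function along three explicit arcs, and the only algebraic topology it needs is $\pi_1(\CC^*)=\ZZ$. A complete verification of their Zariski pair of 13 lines is included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two line arrangements in $\PC^2$ form a \emph{Zariski pair} if they have the same incidences, although no homeomorphism of $\PC^2$ carries one to the other. Rybnikov~\cite{Ry} discovered that such pairs exist. A pair with real equations was then found by Artal, Carmona, Cogolludo and Marco~\cite{ACCM}, using braid monodromy. Guerville-Ball\'e~\cite{Gu1} detected a further pair with the linking invariant $\mathcal I$ of~\cite{AFG}.

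The first examples over $\QQ$ are due to Guerville-Ball\'e and Viu-Sos~\cite{GV}. They consider weighted points of $\PR^2$ which are balanced on every line through a vertex of a fixed triangle. Their main theorem says that the total weight in a chamber of this triangle is a topological invariant of the dual arrangement. The statement is elementary, but its proof draws on three earlier results:
\begin{itemize}
\item the invariance of $\mathcal I$ under oriented homeomorphisms, proved in~\cite{AFG} with regular neighborhoods and the boundary manifold;
\item the computation of $\mathcal I$ from the braids of a wiring diagram~\cite{AFG}, which rests on~\cite{FGM}, and which then has to be translated into a count of dual points;
\item a result of~\cite{ACCM} which removes the hypothesis on orientations.
\end{itemize}

Other approaches to the linking invariant are available. Guerville-Ball\'e and Meilhan~\cite{GM} shorten the first step by taking the cycle inside the curve, a point of view already adopted in~\cite{GV}. They compute with braids or with the connected numbers of Shirane~\cite{Sh1}, who later refined these into splitting graphs~\cite{Sh2}. The loop linking number of Cadegan-Schlieper generalizes $\mathcal I$ and is computed by braid monodromy in~\cite{Gu2}. The work closest to ours is that of Artal, Cogolludo and Mart\'in-Morales~\cite[\S2.1]{ACM} on a smooth curve with three tangents of maximal contact. They lift a loop in the triangle to a cyclic branched cover, using the fact that the equation of the curve is a perfect power on each side, and they follow~\cite{AFG} for the invariance.

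In this note we prove the theorem of~\cite{GV} directly, with no braids, branched covers or regular neighborhoods. Two observations do the work.
\begin{itemize}
\item \emph{Quarter turns.} Along the arc $(\cos t,i\sin t,0)$, $0\le t\le\pi/2$, a real form $ax+by+cz$ with $ab\neq0$ makes exactly a quarter turn, in the direction given by the sign of $ab$. Three such arcs therefore detect whether $a,b,c$ have the same sign, that is, whether $(a:b:c)$ lies in a given chamber.
\item \emph{Two lines at a time.} The complement of two lines is $\CC^*\times\CC$. A homeomorphism thus preserves, up to sign, the winding numbers of the quotient of their equations. Additivity forces all these signs to agree.
\end{itemize}
We have not found this proof in the literature, but several of its ideas are borrowed. The use of a loop in the triangle, and the irrelevance of its choice, come from~\cite{AFG,GM}; we use the perfect-power formulation of~\cite{ACM}. The use of complex conjugation is from~\cite{AFG}. Lemma~\ref{lem:sign} is a version of the known fact that a homeomorphism preserves the orientations of all meridians or reverses them all~\cite{ACCM}. Finally, avoiding a real arrangement by moving in imaginary directions is a classical device, see~\cite{Sa}. No result of these papers is assumed below.

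Section~\ref{sec:conf} contains the definitions and the statements. In Section~\ref{sec:ZP} they are applied to the pair of 13 lines. The proofs are given in Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:ZP}. The appendix checks the incidences of the example.

\section{Configurations and their chamber weight}\label{sec:conf}

The notions and results of this section are those of~\cite[\S1]{GV}. We fix an integer $m\geq2$.

\subsection{Planar configurations}

\begin{de}\label{def:conf}
A \emph{planar $(3,m)$-configuration} $\cC$ consists of a set $\cV=\{V_1,V_2,V_3\}$ of three non-collinear points of $\PR^2$ (the \emph{vertices}), a finite set $\cS=\{S_1,\dots,S_n\}\subset\PR^2$, and non-zero \emph{weights} $\pl(S_j)\in\ZZ/m\ZZ$ (the \emph{plumbing}), such that:
\begin{enumerate}
\item no point of $\cS$ lies on a line through two vertices;
\item on each line through a vertex, the weights of the points of $\cS$ add up to $0$.
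\end{enumerate}
\end{de}

The configuration is \emph{uniform} if all its weights are equal. Its \emph{combinatorics} is the set of collinear triples of $\cV\sqcup\cS$. It is \emph{stable} if every permutation of $\cV\sqcup\cS$ preserving the combinatorics also preserves $\cV$. The complement of the three lines joining the vertices has four connected components, the \emph{chambers}.

In examples we use affine coordinates $(X,Y)$ in which $V_1$ and $V_2$ are the vertical and horizontal points at infinity and $V_3$ is the origin. The chambers are then the open quadrants, and condition~(2) concerns the level sets of $X$, $Y$ and $Y/X$.

\subsection{The dual arrangement}

The line dual to $(a:b:c)\in\PR^2$ is $\{ax+by+cz=0\}\subset\PC^2$. Let $D_k$ be dual to $V_k$ and $L_j$ to $S_j$. The \emph{dual arrangement} of $\cC$ is
\[
\A^{\cC}=\{D_1,D_2,D_3,L_1,\dots,L_n\}.
\]
Three of its lines are concurrent exactly when the corresponding points are collinear. Objects attached to a second configuration $\cC'$ are marked with a prime.

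A homeomorphism of $\PC^2$ which maps the union of one arrangement onto that of another maps lines to lines. Indeed, the multiple points are the points where the union is not a topological surface, and the lines are the closures of the connected components of what remains.

\subsection{The invariance theorem}

\begin{propo}\label{propo:tau}
The sum $\tau(\cC)=\sum_{S\in\cS\cap\ch}\pl(S)$ is the same for the four chambers $\ch$, and it satisfies $\tau(\cC)=-\tau(\cC)$.
\end{propo}

The element $\tau(\cC)\in\ZZ/m\ZZ$ is the \emph{chamber weight}. We say that a homeomorphism $h$ of $\PC^2$ sends $\A^{\cC}$ to $\A^{\cC'}$ \emph{respecting the order} if it matches the labelled, weighted lines: $h(D_k)=D'_k$ and $h(L_j)=L'_j$, with $\pl(S_j)=\pl'(S'_j)$, for all $k$ and $j$. Nothing is required about orientations.

\begin{thm}[Guerville-Ball\'e, Viu-Sos]\label{thm:main}
If $\cC$ and $\cC'$ are planar $(3,m)$-configurations and some homeomorphism of $\PC^2$ sends $\A^{\cC}$ to $\A^{\cC'}$ respecting the order, then $\tau(\cC)=\tau(\cC')$.
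\end{thm}

\begin{cor}\label{cor:main}
Let $\cC$ and $\cC'$ be stable uniform planar $(3,m)$-configurations with the same combinatorics, through a bijection respecting vertices and weights. If the pairs $(\PC^2,\A^{\cC})$ and $(\PC^2,\A^{\cC'})$ are homeomorphic, then $\tau(\cC)=\tau(\cC')$.
\end{cor}

\begin{rmk}
The matching of vertices and weights is implicit in~\cite{GV}, whose proof compares the same cycle and the same character on both arrangements. The weights do have to match. For $m=4$, give weight $1$ to $(1,1)$, $(4,2)$, $(2,4)$ and weight $-1$ to $(4,4)$, $(1,2)$, $(2,1)$, and copy these points into the other quadrants by reflection in the axes. This configuration has $\tau=0$. Changing the weight of the four points $(\pm1,\pm1)$ to $-1$ gives a configuration with the same dual arrangement and $\tau=2$.
\end{rmk}

\section{Application: the rational Zariski pair with 13 lines}\label{sec:ZP}

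For $\alpha,\beta\in\{1,-1\}$, let $\cC_{\alpha,\beta}$ be given by the following points, each of weight $1\in\ZZ/2\ZZ$:
\begin{gather*}
S_1=(4,4),\quad S_2=(16,16),\quad S_3=(-2,16),\quad S_4=(16,-2),\\
S_5=(-\alpha,8\alpha),\quad S_6=(-2,8\alpha),\quad S_7=(-\alpha,4),\\
S_8=(8\beta,-\beta),\quad S_9=(8\beta,-2),\quad S_{10}=(4,-\beta).
\end{gather*}
These are the points of~\cite[\S2.2]{GV}, with the affine coordinates multiplied by $4$. The dual arrangement $\A^{\alpha,\beta}$ consists of 13 lines defined over $\QQ$.

\begin{propo}\label{propo:comb}
The four $\cC_{\alpha,\beta}$ are stable uniform planar $(3,2)$-configurations, and they have the same labelled combinatorics.
\end{propo}

\begin{proof}
The lines through each vertex divide the indices into five pairs:
\[
\begin{array}{ll}
V_1\ (\text{equal }X): & \{1,10\},\ \{2,4\},\ \{3,6\},\ \{5,7\},\ \{8,9\};\\
V_2\ (\text{equal }Y): & \{1,7\},\ \{2,3\},\ \{4,9\},\ \{5,6\},\ \{8,10\};\\
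V_3\ (\text{equal }Y/X): & \{1,2\},\ \{3,5\},\ \{4,8\},\ \{6,7\},\ \{9,10\}.
\end{array}
\]
Since no coordinate vanishes, both conditions of Definition~\ref{def:conf} hold. No three of the $S_j$ are collinear (Appendix~\ref{sec:app}), so the list gives all the collinear triples. A vertex belongs to five of them and any other point to three, which proves stability.
\end{proof}

\begin{thm}[Guerville-Ball\'e, Viu-Sos]
If $\alpha\beta\neq\alpha'\beta'$, then $\A^{\alpha,\beta}$ and $\A^{\alpha',\beta'}$ form a Zariski pair.
\end{thm}

\begin{proof}
The points of $\cS$ in the positive quadrant are $S_1$ and $S_2$, together with $S_7$ if $\alpha=-1$ and $S_{10}$ if $\beta=-1$. Hence $\tau(\cC_{\alpha,\beta})=0$ exactly when $\alpha\beta=1$. Apply Proposition~\ref{propo:comb} and Corollary~\ref{cor:main}.
\end{proof}

\section{Relation with winding numbers and proof of the invariance}\label{sec:proof}

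For a continuous function $f$ with values in $\CC^*$ and a loop $\gamma$ in its domain, let $w(f,\gamma)\in\ZZ$ be the variation of $\arg f$ along $\gamma$, divided by $2\pi$. It is additive under products of functions and under concatenation of loops.

\subsection{The chamber weight as a winding number}

Let $\cC$ be a planar $(3,m)$-configuration. We assume $\cS\neq\emptyset$, as there is otherwise nothing to prove. The lines through $V_1$ partition $\cS$, so the sum of all weights is zero. We can therefore lift the weights $\pl(S_j)$ to integers $p_j$ with $\sum_jp_j=0$. Choose a real linear form $\ell_j$ defining $L_j$. The product
\[
F=\ell_1^{p_1}\cdots\ell_n^{p_n}
\]
has degree $0$, so it is a function from $U=\PC^2\setminus(L_1\cup\dots\cup L_n)$ to $\CC^*$.

By condition~(1), the points $P_1=D_2\cap D_3$, $P_2=D_3\cap D_1$ and $P_3=D_1\cap D_2$ lie in $U$. A \emph{circuit} is a loop in $U$ which goes from $P_1$ to $P_2$ inside $D_3$, then to $P_3$ inside $D_1$, and back to $P_1$ inside $D_2$.

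\begin{lem}\label{lem:wind}
For every circuit $\gamma$ and every chamber $\ch$,
\[
w(F,\gamma)\equiv\sum_{S_j\in\ch}p_j\pmod m.
\]
\end{lem}

\begin{proof}
The order of the rational function $F|_{D_k}$ at a point $P$ is $\sum_{L_j\ni P}p_j$. The points $S_j$ involved are those on one line through $V_k$, so this order is a multiple of $m$ by condition~(2). As $D_k\simeq\PC^1$, it follows that $F|_{D_k}$ is the $m$-th power of a rational function. Its winding number along any loop of $D_k\cap U$ is thus divisible by $m$. Two circuits differ by three such loops, so it suffices to prove the formula for one circuit.

Choose real coordinates in which $V_1,V_2,V_3$ are $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $\ch$ contains $(1:1:1)$. In the dual coordinates, $D_1,D_2,D_3$ are $x=0$, $y=0$, $z=0$, and $\ell_j=a_jx+b_jy+c_jz$ with $a_jb_jc_j\neq0$. The point $S_j$ is in $\ch$ if and only if $a_j,b_j,c_j$ have the same sign. Let $\gamma$ consist of the three arcs
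\[
(\cos t:i\sin t:0),\qquad(0:\cos t:i\sin t),\qquad(i\sin t:0:\cos t),\qquad 0\le t\le\tfrac{\pi}{2}.
\]
Since $F$ has degree $0$, we may evaluate its factors, arc by arc, on the representatives just written. On the first arc, $\ell_j=a_j\cos t+ib_j\sin t$ describes a quarter of an ellipse centered at $0$. It does not vanish, and its argument varies by $\frac{\pi}{2}\sgn(a_jb_j)$. The same holds on the other two arcs, with $(b_j,c_j)$ and $(c_j,a_j)$. Hence $\gamma$ is a circuit and
\[
w(F,\gamma)=\frac14\sum_j p_j\bigl(\sgn(a_jb_j)+\sgn(b_jc_j)+\sgn(c_ja_j)\bigr).
\]
The sum of the three signs is $3$ if $S_j\in\ch$, and $-1$ otherwise. Therefore
\[
w(F,\gamma)=\sum_{S_j\in\ch}p_j-\frac14\sum_jp_j=\sum_{S_j\in\ch}p_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:tau}]
The left-hand side in Lemma~\ref{lem:wind} does not involve the chamber. Moreover, the complex conjugate $\overline\gamma$ of a circuit is a circuit, and $w(F,\overline\gamma)=-w(F,\gamma)$ because $F$ has real coefficients.
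\end{proof}

\subsection{The effect of a homeomorphism}

Let $h$ be a homeomorphism as in Theorem~\ref{thm:main}. Since the weights match, we may form $F'=\prod_j(\ell'_j)^{p_j}$ with the same exponents as $F$.

\begin{lem}\label{lem:sign}
There is a sign $\varepsilon$ such that $w(F',h\circ\gamma)=\varepsilon\,w(F,\gamma)$ for all loops $\gamma$ in $U$.
\end{lem}

\begin{proof}
Let $j\neq k$. Taking $L_k$ as the line at infinity identifies $\PC^2\setminus(L_j\cup L_k)$ with $\CC^*\times\CC$, the first coordinate being $\ell_j/\ell_k$. Thus $w(\ell_j/\ell_k,\cdot)$ is an isomorphism from the fundamental group of this space to $\ZZ$. The same is true for $L'_j$ and $L'_k$, and $h$ maps one space homeomorphically onto the other. The only automorphisms of $\ZZ$ being $\pm1$, there is a sign $\varepsilon_{jk}$ such that
\[
w(\ell'_j/\ell'_k,h\circ\gamma)=\varepsilon_{jk}\,w(\ell_j/\ell_k,\gamma)\qquad\text{for all loops $\gamma$ in $U$.}
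\]
Take a point of $L_1$ lying on no other $L_j$, and a small clockwise circle $\mu$ around it in a line transverse to $L_1$. For distinct $j,k\geq2$ we have $w(\ell_j/\ell_1,\mu)=w(\ell_k/\ell_1,\mu)=1$ and $w(\ell_j/\ell_k,\mu)=0$. Taking winding numbers along $h\circ\mu$ in the identity $\ell'_j/\ell'_1=(\ell'_j/\ell'_k)(\ell'_k/\ell'_1)$ gives $\varepsilon_{j1}=\varepsilon_{k1}$. Call this common sign $\varepsilon$. The lemma follows, since
\[
F=\prod_{j\geq2}(\ell_j/\ell_1)^{p_j}\qquad\text{and}\qquad F'=\prod_{j\geq2}(\ell'_j/\ell'_1)^{p_j}.\qedhere
\]
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma$ is a circuit for $\cC$, then $h\circ\gamma$ is a circuit for $\cC'$. The two lemmas give, in $\ZZ/m\ZZ$,
\[
\tau(\cC')=w(F',h\circ\gamma)=\varepsilon\,w(F,\gamma)=\varepsilon\,\tau(\cC),
\]
and this equals $\tau(\cC)$ by Proposition~\ref{propo:tau}.
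\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A homeomorphism of pairs maps lines to lines, so it induces a bijection $\varphi:\cV\sqcup\cS\to\cV'\sqcup\cS'$ preserving the combinatorics. Let $\psi$ be the bijection in the statement. By stability, $\psi^{-1}\circ\varphi$ preserves $\cV$, so $\varphi(\cV)=\cV'$. By uniformity, $\varphi$ respects the weights. Relabelling $\cC'$ according to $\varphi$ does not change $\tau(\cC')$, and Theorem~\ref{thm:main} then applies.
\end{proof}

\subsection{Conclusion}

Lemma~\ref{lem:wind} takes the place of the braid computation and of its translation into the dual plane, and it also shows that the chamber weight is well defined. Lemma~\ref{lem:sign} takes the place of both the invariance theorem for $\mathcal I$ and the discussion of orientations. The other Zariski pairs of~\cite{GV}, with 13, 15 and 17 lines, are distinguished there by Corollary~\ref{cor:main} and a count of points, so these two lemmas supply the topology for them as well.

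\appendix
\section{Collinearities in the configurations \texorpdfstring{$\cC_{\alpha,\beta}$}{C(alpha,beta)}}\label{sec:app}

We check that no three of the points $S_1,\dots,S_{10}$ of Section~\ref{sec:ZP} are collinear.

Three indices from $\{5,\dots,10\}$ include two from $\{5,6,7\}$ or two from $\{8,9,10\}$. By the list of pairs in the proof of Proposition~\ref{propo:comb}, the line through those two points contains a vertex and no third point of $\cS$.

Every other triple has smallest index $j\le4$. The table gives the slope of the line through $S_j$ and $S_k$ for $j\le4$ and $k>j$. Where two values appear, they correspond to $\alpha=1$ and $\alpha=-1$ if $k\le7$, and to $\beta=1$ and $\beta=-1$ if $k\geq8$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & S_1 & S_2 & S_3 & S_4\\ \hline
S_2 & 1 & & & \\
S_3 & -2 & 0 & & \\
S_4 & -1/2 & \infty & -1 & \\
S_5 & -4/5,\ 4 & 8/17,\ 8/5 & -8 & -10/17,\ 2/5\\
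S_6 & -2/3,\ 2 & 4/9,\ 4/3 & \infty & -5/9,\ 1/3\\
S_7 & 0 & 12/17,\ 4/5 & -12,\ -4 & -6/17,\ -2/5\\
S_8 & -5/4,\ 1/4 & 17/8,\ 5/8 & -17/10,\ 5/2 & -1/8\\
S_9 & -3/2,\ 1/2 & 9/4,\ 3/4 & -9/5,\ 3 & 0\\
S_{10} & \infty & 17/12,\ 5/4 & -17/6,\ -5/2 & -1/12,\ -1/4
\end{array}
\]
No value is repeated within a column, which proves the claim.

\begin{thebibliography}{ACCM}

\bibitem[ACCM]{ACCM} E.~Artal Bartolo, J.~Carmona Ruber, J.~I.~Cogolludo-Agust\'in and M.~Marco Buzun\'ariz, \emph{Topology and combinatorics of real line arrangements}, Compos. Math. \textbf{141} (2005), 1578--1588.

\bibitem[ACM]{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in and J.~Mart\'in-Morales, \emph{Triangular curves and cyclotomic Zariski tuples}, arXiv:1904.09305.

\bibitem[AFG]{AFG} E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 949--968.

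\bibitem[FGM]{FGM} V.~Florens, B.~Guerville-Ball\'e and M.~Marco Buzun\'ariz, \emph{On complex line arrangements and their boundary manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 189--205.

\bibitem[Gu1]{Gu1} B.~Guerville-Ball\'e, \emph{An arithmetic Zariski 4-tuple of twelve lines}, Geom. Topol. \textbf{20} (2016), 537--553.

\bibitem[Gu2]{Gu2} B.~Guerville-Ball\'e, \emph{The loop linking number of line arrangements}, arXiv:2004.03550.

\bibitem[GM]{GM} B.~Guerville-Ball\'e and J.-B.~Meilhan, \emph{A linking invariant for algebraic curves}, arXiv:1602.04916.

\bibitem[GV]{GV} B.~Guerville-Ball\'e and J.~Viu-Sos, \emph{Configurations of points and topology of real line arrangements}, arXiv:1702.00922.

\bibitem[Ry]{Ry} G.~L.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148.

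\bibitem[Sa]{Sa} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\CC^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[Sh1]{Sh1} T.~Shirane, \emph{Connected numbers and the embedded topology of plane curves}, arXiv:1705.02803.

\bibitem[Sh2]{Sh2} T.~Shirane, \emph{Galois covers of graphs and embedded topology of plane curves}, arXiv:1803.02006.

\end{thebibliography}

\end{document}
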